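\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cco}{\operatorname{\overline{co}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\re}{\operatorname{Re}}

\title{Convex Sets without Modulus Support Functionals in Every\\[2pt]
Complex Banach Space Failing the Radon--Nikod\'{y}m Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every complex Banach space without the Radon--Nikod\'{y}m
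property contains a bounded closed convex body which has no modulus support
functionals. Hence the complex Bishop--Phelps theorem holds in a Banach
space if and only if the space has the Radon--Nikod\'{y}m property. In a
separable space without this property, every bounded closed convex set is a
Hausdorff limit of such bodies, and invariance under a finite group of
rotations can be preserved. This extends and sharpens a recent theorem of
Luo on $c_0(\C)$.
\end{abstract}

\medskip
\noindent\textbf{Keywords.} Bishop--Phelps theorem, modulus support
functional, Radon--Nikod\'{y}m property, attainable approximation property.

\section{Introduction}

Let $X$ be a nonzero complex Banach space with closed unit ball $B_X$, and
let $K\subset X$ be nonempty, bounded, closed and convex. The \emph{modulus
support functionals} of $K$ are the elements of
\[
 S(K):=\Big\{f\in X^*\setminus\{0\}:\ |f|\text{ attains its supremum on }K\Big\}.
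\]
If $K$ is invariant under the unit circle $\T$, then
$\sup_K|f|=\sup_K\re f$, and $S(K)$ is dense in $X^*$ by the Bishop--Phelps
theorem \cite{BP}. By the work of Bourgain \cite{Bourgain1977}, $S(K)$ is
dense for every $K$ if $X$ has the Radon--Nikod\'{y}m property (RNP). The
first set with $S(K)=\emptyset$ was found by Lomonosov \cite{Lomonosov}, in
a predual of $H^\infty$. He later disproved density in the preduals of a
class of operator algebras \cite{Lomonosov2}. In his terminology (see
\cite{GK}), $X$ has the \emph{attainable approximation property} if $S(K)$
is dense for every $K$.

The case of $c_0(\C)$ was raised by Deville, Godefroy and Zizler
\cite[p. 35]{DGZ}, and a candidate set was examined in \cite{KLMW,GK}. It
was settled recently by Luo \cite{Luo}, who found a closed convex set
$\mathcal C=-\mathcal C$ in $X=c_0(\C)$ with
\begin{equation}
\label{eq:luo}
 \frac12B_X\subset\mathcal C\subset\frac{\sqrt{13}}2B_X,
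 \qquad S(\mathcal C)=\emptyset.
\end{equation}
Luo's argument depends on a special feature of $c_0$: each point of the unit
ball can be moved, within the ball, in all but finitely many coordinate
directions.

In this paper, we prove that such sets exist in every space in which
Bourgain's theorem does not exclude them.

\begin{theorem}
\label{thm:main}
Let $X$ be a complex Banach space without the RNP, and let $\varepsilon>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There exists a closed convex set $\mathcal C\subset X$ such that
\[
 B_X\subset\mathcal C\subset(3+\varepsilon)B_X,
 \qquad S(\mathcal C)=\emptyset.
\]
\item Suppose that $X$ is separable. Let $G$ be a finite subgroup of $\T$,
and let $K\subset X$ be a nonempty bounded closed convex set with $GK=K$.
Then there exists a closed convex set $\mathcal C\subset X$ such that
\[
 G\mathcal C=\mathcal C,
 \qquad K\subset\mathcal C\subset K+\varepsilon B_X,
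 \qquad S(\mathcal C)=\emptyset.
\]
\end{enumerate}
\end{theorem}

In particular, the attainable approximation property coincides with the
RNP, and the existence and density questions have the same answer in every
space.

\begin{corollary}
\label{cor:rnp}
For a nonzero complex Banach space $X$, the following are equivalent, where
$K$ ranges over the nonempty bounded closed convex subsets of $X$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $X$ has the RNP.
\item $S(K)$ is norm dense in $X^*$ for every $K$.
\item $S(K)\neq\emptyset$ for every $K$.
\item $S(K)$ is norm dense in $X^*$ for every $K=-K$ with nonempty interior.
\end{enumerate}
\end{corollary}

Part (b) of the theorem, with $K=\frac12B_X$ and $G=\{\pm1\}$, gives
\eqref{eq:luo} with $\frac12+\varepsilon$ in place of $\frac{\sqrt{13}}2$.
It does so in every separable space without the RNP, for example in
$L_1[0,1]$, which contains no copy of $c_0$. Part (b) is sharp in two
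respects. One cannot take $\varepsilon=0$, since $S(B_X)\ne\emptyset$. Nor
can $G$ be infinite, since a closed set invariant under an infinite subgroup
of $\T$ is invariant under $\T$. For nonseparable $X$, we do not know whether
the constant $3$ in (a) can always be replaced by $1$, or whether the set
can always be chosen symmetric.

Two classical converses to Bourgain's theorem should be distinguished from
Corollary \ref{cor:rnp}. The one in \cite{Bourgain1977} uses operators into
arbitrary Banach spaces, and that of Huff and Morris \cite{HM} uses closed
sets which need not be convex. Here the set is convex and the operator is a
functional.

We prove these results in Section 2. The failure of the RNP yields a convex
set which splits repeatedly into finitely many convex pieces, in such a way
that every point of $X$ is eventually far from all the pieces. This step
(Lemmas \ref{lem:averages} and \ref{lem:splitting}) is a variant of known
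constructions of sets whose extreme points in the bidual stay away from $X$;
compare \cite{Bourgain1978,SSW}. The main new step is Lemma
\ref{lem:phases}. We rotate each piece through a short arc and add a small
regular polygon, turned differently for different pieces. A functional can
then approach its maximum modulus on two pieces only with different
arguments. A point of maximum modulus would therefore have to lie near a
single piece, which is impossible.

\section{Proof of Theorem 1.1}

We write $\co$ and $\cco$ for the convex hull and its norm closure, and
$\mu$ for Lebesgue measure. For a measurable set $A\subset[0,1]$, let
$\Sigma^+(A)$ be the family of measurable subsets of $A$ of positive
measure. We use the following standard fact
\cite[Theorem III.1.5 and Corollary V.3.8]{DU}: $X$ has the RNP if and only
if every bounded operator $L_1[0,1]\to X$ is \emph{representable}, that is,
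of the form $\varphi\mapsto\int\varphi h\,d\mu$ with a bounded strongly
measurable $h:[0,1]\to X$. We begin by normalizing a non-representable
operator.

\begin{lemma}
\label{lem:averages}
Suppose that $X$ fails the RNP, and let $\delta>0$. There exist
$\Omega\in\Sigma^+([0,1])$, a nonzero separable closed subspace $Y\subset X$
and a bounded operator $T:L_1(\Omega)\to Y$ whose averages
$m(A):=T1_A/\mu(A)$ satisfy
\begin{equation}
\label{eq:averages}
 \norm{m(A)}\le1+\delta,
 \qquad
 \sup_{D\in\Sigma^+(A)}\norm{m(D)-x}\ge1,
 \qquad A\in\Sigma^+(\Omega),\quad x\in X.
\end{equation}
\end{lemma}

\begin{proof}
Let $T_0:L_1[0,1]\to X$ be non-representable, with averages $m_0$, and put
\[
 \rad(A)=\inf_{x\in X}\ \sup_{D\in\Sigma^+(A)}\norm{m_0(D)-x}.
\]
Suppose that every set of positive measure has subsets of positive measure
with arbitrarily small $\rad$. For each $k$, a maximal disjoint family of
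sets of positive measure with $\rad<2^{-k}$ is then countable and covers
almost all of $[0,1]$. It yields a bounded countably valued measurable
function $h_k$ such that
\[
 \Big\|T_01_D-\int_Dh_k\,d\mu\Big\|\le2^{-k}\mu(D)
\]
for all measurable $D$. Testing on the sets where $h_k$ and $h_{k+1}$ are
both constant gives $\norm{h_k-h_{k+1}}\le2^{1-k}$ almost everywhere. Hence
$(h_k)$ converges essentially uniformly to a function which represents
$T_0$, a contradiction.

Thus $r_0:=\inf\{\rad(A):A\in\Sigma^+(A_0)\}>0$ for some $A_0$ of positive
measure. Choose $\Omega\in\Sigma^+(A_0)$ and $x_0\in X$ with
$\norm{m_0(D)-x_0}\le(1+\delta)r_0$ for all $D\in\Sigma^+(\Omega)$. Then
\[
 T\varphi=\frac1{r_0}\Big(T_0\varphi-x_0\int\varphi\,d\mu\Big),
 \qquad\varphi\in L_1(\Omega),
\]
satisfies \eqref{eq:averages}. We take for $Y$ the closure of its range.
\end{proof}

Consider a rooted tree with finite levels $I_0,I_1,\ldots$, where $I_0$
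consists of the root. A \emph{splitting} of a set $P\subset X$ is a family
$(P_t)$ of nonempty bounded closed convex sets, indexed by the nodes of such
a tree, in which the set at the root is $P$ and, for every node $t$,
\begin{equation}
\label{eq:splitting}
 P_t=\cco\bigcup\{P_s:s\text{ is a child of }t\}.
\end{equation}
In particular, every node has a child. For $x\in X$, put
\[
 d_n(x)=\min_{t\in I_n}\dist(x,P_t),
 \qquad d(x)=\lim_{n\to\infty}d_n(x).
\]
The sequence $(d_n(x))$ is bounded and nondecreasing, and $d$ is
$1$-Lipschitz. We call the splitting \emph{escaping} if $\inf_Xd>0$.

\begin{lemma}
\label{lem:splitting}
Let $X$, $\delta$ and $Y$ be as in Lemma \ref{lem:averages}. Let
$K\subset X$ be a nonempty bounded closed convex set, and let
$(x_n)_{n\ge1}$ be a sequence in $X$. Suppose that either $0<c<\frac12$, or
$K=\{0\}$ and $0<c<1$. Then there exists a set $P$ with a splitting such that
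\begin{equation}
\label{eq:splitting-conclusion}
 P\subset\overline{K+(1+\delta)B_Y},
 \qquad K\subset P+(1+\delta)B_Y,
 \qquad d_n(x_n)\ge c\quad(n\ge1).
\end{equation}
\end{lemma}

\begin{proof}
For $L\subset K$ and $A\in\Sigma^+(\Omega)$, call the pair $(L,A)$
\emph{$n$-good} if there is $g\in B_{X^*}$ such that
\begin{equation}
\label{eq:good}
 \re g\big(b+m(D)-x_n\big)\ge c,
 \qquad b\in L,\quad D\in\Sigma^+(A).
\end{equation}
This property is preserved when $L$ is replaced by a subset. We first prove
the following.

\begin{itemize}
\item[$(*)$] Given $n\ge1$, a nonempty $L\subset K$ and
$A\in\Sigma^+(\Omega)$, there are a finite partition of $L$ into nonempty
sets $L_i$ and, for each $i$, finitely many disjoint sets
$A_{ij}\in\Sigma^+(A)$, such that every $(L_i,A_{ij})$ is $n$-good and
$\sum_j\mu(A_{ij})\ge(1-2^{-n})\mu(A)$.
\end{itemize}

Let $\widetilde K$ be the weak$^*$ closure of $K$ in $X^{**}$, and fix
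$\beta\in\widetilde K$. For every $A'\in\Sigma^+(A)$,
\[
 \sup_{D\in\Sigma^+(A')}\norm{\beta+m(D)-x_n}>c.
\]
If $K=\{0\}$, this follows directly from \eqref{eq:averages}. In general,
\eqref{eq:averages} with $x=m(A')$ shows that $\{m(D):D\in\Sigma^+(A')\}$
has diameter at least $1$, so the supremum is at least $\frac12$. Hence there
are $D_0\in\Sigma^+(A')$, $g\in B_{X^*}$ and $\kappa>0$ with
\[
 \re\big(\beta(g)+g(m(D_0))-g(x_n)\big)>c+\kappa.
\]
Let $\psi\in L_\infty(\Omega)$ represent $g\circ T$, so that $g(m(D))$ is
the mean of $\psi$ over $D$. Then
\[
 A''=\big\{\omega\in D_0:\re\big(\beta(g)+\psi(\omega)-g(x_n)\big)>c+\kappa\big\}
\]
has positive measure, and $(K\cap W,A'')$ is $n$-good for
$W=\{\beta'\in X^{**}:|(\beta'-\beta)(g)|<\kappa\}$.

Take a maximal disjoint family of sets $A''\in\Sigma^+(A)$ such that
$(K\cap W,A'')$ is $n$-good for some weak$^*$ open neighbourhood $W$ of
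$\beta$. By the preceding paragraph, this family covers almost all of $A$.
Keep finitely many of its members, of total measure at least
$(1-2^{-n})\mu(A)$, and let $W_\beta$ be the intersection of the
corresponding neighbourhoods. Finitely many of the sets $W_\beta$ cover the
weak$^*$ compact set $\widetilde K$. A partition of $L$ subordinate to this
finite cover gives $(*)$.

We now build a tree of pairs $(L_t,A_t)$. The root is $(K,\Omega)$, and the
children of a node $(L,A)$ of level $n-1$ are the pairs $(L_i,A_{ij})$ given
by $(*)$. Fix $b\in K$. By induction on $n$, the sets $A_t$ with $t\in I_n$
and $b\in L_t$ are pairwise disjoint. Their unions $\Omega_n(b)$ decrease,
and $\mu(\Omega_n(b))\ge(1-2^{-n})\mu(\Omega_{n-1}(b))$. Therefore
$\Omega(b):=\bigcap_n\Omega_n(b)$ has positive measure. Define
\[
 E_t=\big\{b+m(D):b\in L_t,\ D\in\Sigma^+(A_t\cap\Omega(b))\big\}.
\]
Clearly $E_s\subset E_t$ if $s$ is a child of $t$. Conversely, let
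$b\in L_t$ and $D\in\Sigma^+(A_t\cap\Omega(b))$. Then $D$ is the disjoint
union of the sets $D\cap A_s$, where $s$ runs over the children of $t$ with
$b\in L_s$. Omitting null sets, we have
\[
 b+m(D)=\sum_s\frac{\mu(D\cap A_s)}{\mu(D)}\big(b+m(D\cap A_s)\big)
 \in\co\bigcup_sE_s.
\]
Thus, after deleting the nodes with $E_t=\emptyset$, the sets $P_t=\cco E_t$
form a splitting of a set $P$. The two inclusions in
\eqref{eq:splitting-conclusion} hold because $m(D)\in(1+\delta)B_Y$ for all
$D$, and $b+m(\Omega(b))\in P$ for all $b\in K$. Finally, if $t\in I_n$ and
$n\ge1$, then \eqref{eq:good} gives $g\in B_{X^*}$ with $\re g(p-x_n)\ge c$
for all $p\in P_t$. Hence $d_n(x_n)\ge c$.
\end{proof}

The next lemma turns an escaping splitting into the required set. It is the
only step which uses the complex structure. We write $Z^\perp$ for the
annihilator in $X^*$ of a subspace $Z$.

\begin{lemma}
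\label{lem:phases}
Let $P\subset X$ have an escaping splitting $(P_t)$. Let $Z$ be a separable
closed subspace of $X$, let $G$ be a finite subgroup of $\T$, and let
$\varepsilon>0$. Then there exists a closed convex set $C$ such that
\begin{equation}
\label{eq:phases}
 GC=C,
 \qquad\cco(GP)\subset C\subset\cco(GP)+\varepsilon B_X,
 \qquad S(C)\subset Z^\perp.
\end{equation}
If, in addition, $G=\{1\}$ and $\sup_{P_t}|f|$ is independent of $t$ for each
$f\in Z^\perp$, then $S(C)=\emptyset$.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon<\inf_Xd$. Choose $R$ with
$P+\varepsilon B_X\subset RB_X$, and a sequence $(e_n)$ in $B_Z$ every tail
of which is dense in $B_Z$. Fix an infinite branch $(t_n^*)$ of the tree,
with $t_n^*\in I_n$. Put $\chi_t=1$ if $t$ lies on this branch, and
$\chi_t=0$ otherwise.

\smallskip
\noindent\emph{Step 1: the parameters.}
Let $\eta_1=\varepsilon/7$. Given $\eta_n$, choose a prime
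$N_n>\max\{|G|,\pi R/\eta_n\}$. Let $U_n$ be the group of $N_n$th roots of
unity, so that $G\cap U_n=\{1\}$, and let
\[
 J_n=\{e^{i\tau}:|\tau|\le\pi/N_n\}.
\]
Choose numbers $\zeta_t\in\T$, $t\in I_n$, in distinct cosets of the finite
group $GU_n$, and put $V_t=\zeta_tU_n$. The finite sets $\gamma V_t$, for
$(\gamma,t)\in G\times I_n$, are pairwise disjoint. Choose
$\theta_n\in(0,1]$ such that any two of them are at distance at least
$\theta_n$, and set
\begin{equation}
\label{eq:eta}
 \eta_{n+1}=\frac{\eta_n\theta_n^2}{2n^2}.
\end{equation}
Then $\sum_{k\ge n}\eta_k\le2\eta_n$ for every $n$.

\smallskip
\noindent\emph{Step 2: the set $C$.}
For $n\ge1$, $t\in I_n$ and a nonempty bounded set $E\subset X$, define
\[
 \Phi_t(E)=\big\{\lambda u+\eta_n\zeta e_n+\eta_n\chi_tv:
 \ u\in E,\ \lambda\in J_n,\ \zeta\in V_t,\ v\in B_X\big\}.
\]
This is the union of the images of $E$ under a fixed family of continuous
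affine maps. Hence $\Phi_t$ commutes with unions, and $\cco\Phi_t(E)$ depends
only on $\cco E$. We have $1\in J_n$, the elements of $V_t$ sum to zero, and
$|\lambda-1|R\le\eta_n$ for $\lambda\in J_n$. It follows that
\begin{equation}
\label{eq:Phi-size}
 E\subset\co\Phi_t(E),
 \qquad\Phi_t(E)\subset E+3\eta_nB_X
 \qquad\text{whenever }E\subset RB_X.
\end{equation}
Moreover, for every $f\in X^*$,
\begin{equation}
\label{eq:additive}
 \sup_{\Phi_t(E)}|f|=\sup_E|f|+\eta_n|f(e_n)|+\eta_n\chi_t\norm f.
\end{equation}
Indeed, the quotients $\lambda/\zeta$ with $\lambda\in J_n$ and
$\zeta\in V_t$ fill the whole of $\T$. So, for any $u$, we can place
$\lambda f(u)$ and $\zeta f(e_n)$ on a common ray from the origin. We then
choose $v\in B_X$ with $f(v)$ on this ray and $|f(v)|$ arbitrarily close to
$\norm f$.

For $t\in I_n$, let $t_k\in I_k$ be the nodes on the path from the root to
$t=t_n$, and put
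\[
 Q_t'=\Phi_{t_{n-1}}\circ\cdots\circ\Phi_{t_1}(P_t),
 \qquad Q_t=\Phi_t(Q_t'),
\]
where $Q_t'=P_t$ if $n=1$. Since $3\sum_k\eta_k<\varepsilon$, repeated use
of \eqref{eq:Phi-size} gives
\begin{equation}
\label{eq:Q-near-P}
 Q_t'\cup Q_t\subset P_t+\varepsilon B_X\subset RB_X.
\end{equation}
Let $C_0=\cco(GP)$ and $C_n=\cco\bigcup_{t\in I_n}GQ_t$ for $n\ge1$. By
\eqref{eq:splitting} and the behaviour of the maps $\Phi_t$ under unions and
closed convex hulls,
\[
 C_{n-1}=\cco\bigcup_{t\in I_n}GQ_t'.
\]
Hence $C_{n-1}\subset C_n\subset\overline{C_{n-1}+3\eta_nB_X}$ by
\eqref{eq:Phi-size}. The set $C:=\overline{\bigcup_nC_n}$ is closed, convex
and $G$-invariant, and
\begin{equation}
\label{eq:C-near-Cn}
 \dist(x,C_n)\le6\eta_{n+1},\qquad x\in C,\quad n\ge0.
\end{equation}
Taking $n=0$, we obtain $C_0\subset C\subset C_0+\varepsilon B_X$.

\smallskip
\noindent\emph{Step 3: a point of maximum modulus needs two pieces.}
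Let $f\in S(C)$. After multiplying $f$ by a scalar, we may assume that
$\norm f=1$ and that
\[
 f(x)=M:=\sup_C|f|
\]
for some $x\in C$. Call a pair $(\gamma,t)\in G\times I_n$ \emph{active} if
$\gamma Q_t$ contains a point $w$ with
\begin{equation}
\label{eq:active}
 \re f(w)\ge M-n\eta_{n+1}.
\end{equation}
We claim that $G\times I_n$ contains at least two active pairs for all
sufficiently large $n$.

By \eqref{eq:C-near-Cn}, $x$ is within $7\eta_{n+1}$ of a convex combination
$\sum_ja_jw_j$ of points $w_j\in\bigcup_{t\in I_n}GQ_t\subset C$. Therefore
\[
 \sum_ja_j\big(M-\re f(w_j)\big)\le7\eta_{n+1},
\]
and every term is nonnegative. The points $w_j$ which fail
\eqref{eq:active} thus have total weight at most $7/n$. In particular, an
active pair exists when $n>7$. Suppose that there is only one, say
$(\gamma,t)$. Replacing each $w_j$ which fails \eqref{eq:active} by a point
of $\gamma Q_t$ moves the convex combination by at most $14R/n$ and places
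it in $\co(\gamma Q_t)$. By \eqref{eq:Q-near-P},
\[
 d_n(\gamma^{-1}x)\le\dist(x,\gamma P_t)
 \le\varepsilon+7\eta_{n+1}+\frac{14R}n.
\]
This is impossible for large $n$, since $G$ is finite and
$d_n(\gamma^{-1}x)\to d(\gamma^{-1}x)>\varepsilon$ for every $\gamma\in G$.
The claim follows.

\smallskip
\noindent\emph{Step 4: functionals outside $Z^\perp$.}
Suppose that $f\notin Z^\perp$. There is $\alpha>0$ such that
$|f(e_n)|\ge\alpha$ for infinitely many $n$. Fix such an $n$ with
$n\alpha>4$. Let $(\gamma,t)\in G\times I_n$ be active, and let
\[
 w=\gamma(\lambda u+\eta_n\zeta e_n+\eta_n\chi_tv),
 \qquad u\in Q_t',\quad\lambda\in J_n,\quad\zeta\in V_t,\quad v\in B_X,
\]
satisfy \eqref{eq:active}. Put $z=\eta_n\gamma\zeta f(e_n)$ and
$z'=f(w)-z$. By \eqref{eq:additive}, $|z|+|z'|\le\sup_{Q_t}|f|\le M$. Hence
\[
 |z|-\re z\le|z|+|z'|-\re(z+z')\le M-\re f(w)\le n\eta_{n+1}.
\]
Let $\xi_n=|f(e_n)|/f(e_n)$. Since $|z|\ge\eta_n\alpha$, \eqref{eq:eta} gives
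\[
 |\gamma\zeta-\xi_n|^2
 =\Big|\frac z{|z|}-1\Big|^2
 =\frac{2(|z|-\re z)}{|z|}
 \le\frac{2n\eta_{n+1}}{\eta_n\alpha}
 =\frac{\theta_n^2}{n\alpha}
 <\frac{\theta_n^2}4.
\]
Thus $\dist(\xi_n,\gamma V_t)<\theta_n/2$ for every active pair. The number
$\xi_n$ does not depend on the pair, so the choice of $\theta_n$ allows at
most one active pair in $G\times I_n$. As this holds for infinitely many
$n$, it contradicts Step 3. We have proved \eqref{eq:phases}.

\smallskip
\noindent\emph{Step 5: functionals in $Z^\perp$.}
Suppose that $f\in Z^\perp$ and that the additional hypotheses hold. By
\eqref{eq:additive},
\[
 \sup_{Q_t}|f|=\sup_P|f|+\sum_{k=1}^n\eta_k\chi_{t_k},\qquad t\in I_n.
\]
For $t\neq t_n^*$, it follows that
\[
 \sup_{Q_t}|f|\le\sup_{Q_{t_n^*}}|f|-\eta_n\le M-\eta_n<M-n\eta_{n+1}.
\]
So only $(1,t_n^*)$ can be active, which again contradicts Step 3. Hence
$S(C)=\emptyset$.
\end{proof}

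\begin{proof}[Proof of Theorem 1.1]
(a) Let $0<\delta<\frac14$, and let $Y$ be given by Lemma
\ref{lem:averages}. Apply Lemma \ref{lem:splitting} with $K=\{0\}$,
$c=1-\delta$ and a sequence $(x_n)$ dense in $Y$. We obtain a splitting
$(P_t)$ of a set $P\subset(1+\delta)B_Y$ with $d\ge1-\delta$ on $Y$. Since
every $P_t$ lies in $Y$ and $d$ is $1$-Lipschitz,
\[
 d(x)\ge\max\big\{\dist(x,Y),\ 1-\delta-\dist(x,Y)\big\}\ge\frac{1-\delta}2,
 \qquad x\in X.
\]
Put $r=\frac12-\delta$. The sets
\begin{equation}
\label{eq:thick}
 \widehat P_t=\overline{P_t+rB_X}
\end{equation}
form a splitting of $\widehat P=\overline{P+rB_X}\subset\frac32B_X$. It is
escaping, because $\dist(x,\widehat P_t)\ge\dist(x,P_t)-r$ and
$r<(1-\delta)/2$. Also, $\sup_{\widehat P_t}|f|=r\norm f$ for all
$f\in Y^\perp$ and all $t$. Lemma \ref{lem:phases}, with $Z=Y$ and
$G=\{1\}$, gives a closed convex set $C$ such that
\[
 \widehat P\subset C\subset\Big(\frac32+\delta\Big)B_X,
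 \qquad S(C)=\emptyset.
\]

It remains to include a ball centred at the origin. Let $r'=\frac12-2\delta$
and $C'=\cco(C\cup r'B_X)$. Since $C$ contains a ball of radius $r$, every
$f\in X^*$ of norm one satisfies
\[
 M:=\sup_{C'}|f|=\sup_C|f|\ge r>r'.
\]
Suppose that $|f(x)|=M$ for some $x\in C'$. Write $x$ as the limit of points
$(1-a_k)u_k+a_kv_k$ with $u_k\in C$, $v_k\in r'B_X$ and $a_k\in[0,1]$. At
these points $|f|\le M-a_k(M-r')$, so $a_k\to0$. Hence $x\in C$ and
$f\in S(C)$, a contradiction. Thus $\mathcal C=C'/r'$ satisfies
\[
 B_X\subset\mathcal C\subset\frac{3+2\delta}{1-4\delta}B_X,
 \qquad S(\mathcal C)=\emptyset,
\]
and (a) follows by taking $\delta$ small.

\smallskip
(b) Let $\kappa=\varepsilon/6$ and $K'=\overline{K+2\kappa B_X}$. Apply Lemma
\ref{lem:splitting} to $\kappa^{-1}K'$, with $\delta=1$, $c=\frac13$ and a
sequence $(x_n)$ dense in $X$. The resulting splitting has $d\ge\frac13$ on
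$X$. Multiplying by $\kappa$, we obtain a set $P$ with an escaping splitting
such that
\[
 P\subset\overline{K+4\kappa B_X},
 \qquad K+2\kappa B_X\subset P+2\kappa B_X.
\]
The second inclusion gives $\sup_K\re f\le\sup_P\re f$ for all $f\in X^*$, so
$K\subset P$ by the Hahn--Banach theorem. Since $\overline{K+4\kappa B_X}$ is
closed, convex and $G$-invariant,
\[
 K\subset\cco(GP)\subset K+5\kappa B_X.
\]
Apply Lemma \ref{lem:phases} with $Z=X$ and with $\kappa$ in place of
$\varepsilon$. It gives a closed convex $G$-invariant set $\mathcal C$ with
$K\subset\mathcal C\subset K+\varepsilon B_X$ and
$S(\mathcal C)\subset X^\perp=\{0\}$. As $0\notin S(\mathcal C)$ by
definition, $S(\mathcal C)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary 1.2]
We recall the known implication (i)$\Rightarrow$(ii). If $X$ has the RNP,
the functionals $f$ for which $\re f$ strongly exposes a point of a given
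nonempty bounded closed convex set are dense in $X^*$ \cite{Bourgain1977}.
Apply this to $\cco(\T K)$. A strongly exposed point of this set lies in the
closed set $\T K$, so every such nonzero $f$ belongs to $S(K)$.

Clearly (ii) implies (iii) and (iv), and (iii) implies (i) by Theorem
\ref{thm:main}(a). Finally, suppose that $X$ fails the RNP, and apply Lemma
\ref{lem:phases} to the splitting \eqref{eq:thick} with $Z=Y$ and
$G=\{\pm1\}$. We obtain a bounded closed convex set $C=-C$ with nonempty
interior such that $S(C)$ lies in the proper closed subspace $Y^\perp$ of
$X^*$. Hence (iv) fails.
\end{proof}

\end{document}
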